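\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsfonts, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\ba{{\mathbf a}}\def\bb{{\mathbf b}}\def\bc{{\mathbf c}}
\def\be{{\mathbf e}}\def\bt{{\mathbf t}}\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}\def\bw{{\mathbf w}}\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}\def\bz{{\mathbf z}}
\def\bS{{\mathbf S}}\def\bZ{{\mathbf Z}}
\def\bal{{\boldsymbol\alpha}}\def\bbe{{\boldsymbol\beta}}
\def\bga{{\boldsymbol\gamma}}\def\bsi{{\boldsymbol\sigma}}
\def\bta{{\boldsymbol\tau}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\def\cK{{\mathcal K}}\def\cP{{\mathcal P}}\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\R{{\mathbb R}}\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}\def\PP{{\mathbb P}}\def\Sph{{\mathbb S}}
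\def\ep{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\dr{{\rm d}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Diffeomorphic complete intersections]{Diffeomorphic complete intersections:\\ Hodge numbers and equal sums of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 3$ we show that a single projective space contains arbitrarily large families of pairwise diffeomorphic $n$-dimensional complete intersections with pairwise distinct Hodge numbers. Previously, only a few pairs in dimensions three and five were known. We also determine all polynomials in the Hodge and Chern numbers that are diffeomorphism invariants of complete intersections, which solves Hirzebruch's invariance problem for this class of varieties. The main ingredient is a Hilbert--Kamke theorem over the positive rationals in which the product of the variables is prescribed.
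\end{abstract}

\maketitle

\section{Introduction}

When $n\ge 2$ and $d_1,\dots,d_r$ are natural numbers, let $X\subset\PP^{n+r}$ be a smooth complex complete intersection of multidegree $(d_1,\dots,d_r)$. The characteristic classes and Hodge numbers of $X$ are determined by the quantities
\begin{equation}\label{sigma}
 d(X)=d_1\cdots d_r,\qquad \sigma_j(X)=\sum_{i=1}^r d_i^j-(n+r+1)\quad(1\le j\le n).
\end{equation}
We are concerned with how much of this information can be recovered from the underlying smooth manifold.

Problem 31 in Hirzebruch's list of 1954 \cite{Hir54} asks which linear combinations of Hodge and Chern numbers of projective manifolds are topological invariants. It was solved by Kotschick \cite{Kot} and by Kotschick and Schreieder \cite{KS}. As is pointed out in \cite[Section 1.1]{KP}, their work leaves open whether there are more invariants on classes of varieties with simple cohomology, and Chataur asked whether diffeomorphic complete intersections have the same Hodge numbers. Much earlier, Libgober and Wood \cite[Section 9]{LW} had conjectured that diffeomorphic three-dimensional complete intersections can have different first Chern classes. Wang and Du \cite{WD} confirmed this with three numerical pairs. Wang, Yu and Wang \cite{WYW}, and independently Kotschick and Placini \cite{KP}, observed that these pairs have different Hodge numbers. The paper \cite{WYW} also settles the case of linear combinations of Chern numbers when $n=3$, and gives one pair with different Hodge numbers when $n=5$. We know of no examples in any other dimension, and of no family with more than two members.

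Large families of diffeomorphic complete intersections with distinct multidegrees were obtained by Libgober and Wood \cite{LW} through a counting argument (see also \cite{CN}, \cite{Wang}). Those constructions are not designed to separate Hodge numbers, and their codimension grows with the size of the family. Counting is of little use in fixed codimension, because an integer $d$ has only $O(d^\ep)$ factorizations into $r$ factors. Nonetheless, we have the following.

\begin{theorem}\label{mainthm}
For each $n\ge3$ there is a number $r=r(n)$ with the following property. For every $N$, the space $\PP^{n+r}$ contains smooth $n$-dimensional complete intersections $X_1,\dots,X_N$ with ample canonical bundles such that
\begin{enumerate}[(i)]
\item the $X_\nu$ are pairwise diffeomorphic;
\item the Chern numbers $c_1^n(X_\nu)$ are pairwise distinct;
\item for each $p$ with $0\le p\le n$, the Hodge numbers $h^{p,n-p}(X_\nu)$ are pairwise distinct, unless $n=4$ and $p$ is odd.
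\end{enumerate}
\end{theorem}

The exception in (iii) is necessary. Writing $e(X)$ for the Euler number and $\sign(X)$ for the signature, one has $4h^{1,3}(X)=e(X)-\sign(X)-4$ when $n=4$. The Hodge numbers $h^{p,q}$ with $p+q\ne n$ are those of $\PP^n$.

We can also solve Hirzebruch's problem for complete intersections in every dimension $n\ge 3$, and for polynomials as well as linear combinations. We call a function on the set of smooth $n$-dimensional complete intersections \emph{invariant} if it takes equal values on diffeomorphic varieties. When $n$ is odd, the signature and the Pontryagin numbers are understood to be zero.

\begin{theorem}\label{invthm}
Let $n\ge3$.
\begin{enumerate}[(A)]
\item A real polynomial in the Hodge and Chern numbers is invariant if and only if it agrees, on all $n$-dimensional complete intersections, with a polynomial in the Euler number and the Pontryagin numbers.
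\item A real polynomial in the Hodge numbers is invariant if and only if it agrees, on all $n$-dimensional complete intersections, with a polynomial in the Euler number and the signature.
\end{enumerate}
In both cases it suffices to test invariance in the single space $\PP^{n+r(n)}$.
\end{theorem}

Kotschick and Placini \cite{KP} found arbitrarily many Sasaki structures with distinct basic Hodge numbers on suitable $5$-manifolds, and pairs of such structures in higher dimensions. Theorem~\ref{mainthm} removes the restriction to pairs.

\begin{corollary}\label{sasaki}
For all $n\ge3$ and all $N$ there is a closed $(n-1)$-connected manifold of dimension $2n+1$ carrying $N$ negative Sasaki structures with pairwise distinct basic Hodge numbers.
\end{corollary}

For surfaces the Hodge numbers are diffeomorphism invariants, and the natural question is a different one. Ebeling \cite{Eb} found two complete intersection surfaces that are homeomorphic but not diffeomorphic. Arbitrarily large families of this kind are known among branched covers of the plane (see \cite{Sal}, \cite{BK}). We obtain them among complete intersections of fixed codimension.

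\begin{theorem}\label{surfthm}
There is a number $r$ such that, for every $N$, the space $\PP^{2+r}$ contains $N$ smooth complete intersection surfaces that are pairwise homeomorphic and pairwise non-diffeomorphic.
\end{theorem}

All of these results rest on the following arithmetic statement.

\begin{theorem}\label{arith}
Let $n\ge2$, and let $s$ be sufficiently large in terms of $n$. Then there is a non-empty open set $U\subset\R_{>0}^{n+1}$ such that, for every rational point $(D,c_1,\dots,c_n)\in U$, the system
\begin{equation}\label{sys}
 x_1\cdots x_s=D,\qquad x_1^j+\dots+x_s^j=c_j\quad(1\le j\le n)
\end{equation}
has a solution in positive rational numbers.
\end{theorem}

Apply this with $n+1$ in place of $n$ to $N$ points that differ only in their last coordinate, and clear denominators. This gives the following conclusion.

\begin{corollary}\label{chains}
For each $n\ge1$ there is a number $s$ such that, for every $N$, there are $N$ multisets of $s$ positive integers having the same product, the same sums of $j$-th powers for $1\le j\le n$, and pairwise distinct sums of $(n+1)$-th powers.
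\end{corollary}

Schinzel \cite{Sch} used an elliptic curve to find arbitrarily many triples with the same sum and the same product. Extensions involving two or three symmetric functions are due to Zhang and Cai \cite{ZC} and to Ulas \cite{Ulas}. We make no attempt to estimate $s$ or $r(n)$ from above, but we shall see that $s\ge2^n-1$ is necessary in Theorem~\ref{arith}.

The first equation in \eqref{sys} has degree equal to the number of variables, so adding variables does not bring it within reach of additive methods. We instead construct a family of tuples, parametrized by a four-dimensional sphere, whose power sums are constant and whose product is the reciprocal of a linear function. The coefficients of this family must satisfy an additive system with many equations of each degree $1,\dots,n$. We split the variables into blocks, so that this system becomes linear in the power sums of the blocks. Brandes and Parsell \cite[Section 2]{BP} use this device to bound mean values for systems with repeated and differing degrees. Here the lengths of the blocks remain free, and we use them to control the product.

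Section 2 treats a single block by means of Kamke's theorem, and in Section 3 we prove Theorem~\ref{arith}. In Section 4 we pass from rational solutions to multidegrees. Section 5 collects what we need about characteristic numbers, and the geometric results are deduced in Section 6.

\section{The block systems}

We fix $n\ge2$ for the rest of the paper. For a tuple $\bx=(x_1,\dots,x_k)$ of any length, we write
\[
 S_j(\bx)=x_1^j+\dots+x_k^j,\qquad \bS(\bx)=(S_1(\bx),\dots,S_n(\bx)),\qquad \Pi(\bx)=x_1\cdots x_k.
\]
Our additive input is the classical theorem of Kamke \cite{Kam}.

\begin{lemma}[Kamke]\label{kamke}
There are natural numbers $A$ and $m$, and real numbers $0<\kappa_j^-<\kappa_j^+$ $(2\le j\le n)$, all depending only on $n$, with the following property. Put
\[
 \cK=\{\bZ\in\R^n: Z_1>0,\ \kappa_j^-Z_1^j<Z_j<\kappa_j^+Z_1^j\ (2\le j\le n)\}.
\]
If $\bZ\in\cK\cap A\Z^n$ and $Z_1$ is sufficiently large in terms of $n$, then $\bS(\by)=\bZ$ for some $\by\in\Z_{\ge0}^m$.
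\end{lemma}

Since the $y_i$ may vanish, we can enlarge $m$, and we assume from now on that $A\mid m$.

\begin{lemma}\label{open}
There is a non-empty open set $V\subset\R_{>0}^n$, each rational point of which equals $\bS(\bz)$ for some $\bz\in(\Q\cap[1,3])^m$.
\end{lemma}

\begin{proof}
Let $\bZ$ be a rational point of $\cK$ with $Z_1<2$. For a suitable natural number $\lambda$, Lemma~\ref{kamke} applies to $(\lambda Z_1,\dots,\lambda^nZ_n)$. Dividing the solution by $\lambda$, we obtain $\by\in\Q_{\ge0}^m$ with $\bS(\by)=\bZ$, and necessarily $y_i<2$ for all $i$. The numbers $z_i=1+y_i$ satisfy
\[
 S_j(\bz)=m+\sum_{l=1}^j\binom jl Z_l\quad(1\le j\le n).
\]
These formulae define an invertible affine map over $\Q$, and we take $V$ to be the image of $\cK\cap\{Z_1<2\}$.
\end{proof}

An arbitrary positive vector need not be a vector of power sums. However, any finite set of positive rational vectors can be brought into this form by a common rescaling of the coordinates, and the number of summands can then be chosen separately for each vector.

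\begin{lemma}\label{blocks}
Let $\cW\subset\Q_{>0}^n$ be finite. There exist $\bt\in\N^n$ and $k_0\in\N$ such that, for every $\bw\in\cW$ and every integer $k\ge k_0$, there is a tuple $\ba\in\Q_{>0}^k$ with
\[
 S_j(\ba)=t_jw_j\quad(1\le j\le n).
\]
\end{lemma}

\begin{proof}
The matrix $(B^{-(j-l)^2})_{1\le j,l\le n}$ tends to the identity as $B\to\infty$. We may therefore fix an integer $B\ge2$ such that, for each $\bw\in\cW$, the equations
\[
 \sum_{l=1}^nB^{-(j-l)^2}\xi_l(\bw)=w_j\quad(1\le j\le n)
\]
have a solution in positive rational numbers $\xi_l(\bw)$. On putting $\bv_l=(B^{2lj})_{1\le j\le n}$, we may rewrite these equations as
\[
 (B^{j^2}w_j)_{1\le j\le n}=\sum_{l=1}^nB^{-l^2}\xi_l(\bw)\bv_l.
\]

For $R\in\N$, let $V_R=\{(Rc_1,\dots,R^nc_n):\bc\in V\}$. By Lemma~\ref{open}, each rational point of this open set equals $\bS(\bz)$ for some $\bz\in\Q_{>0}^m$. The $\bv_l$ are linearly independent, and $V_R$ contains a ball whose radius tends to infinity with $R$. We may thus fix $R$ so that $V_R$ contains a point $\bv=b_1\bv_1+\dots+b_n\bv_n$ with $\bb\in\Z^n$. Next choose $M\in\N$ so that all the numbers
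\[
 N_l(\bw)=MB^{-l^2}\xi_l(\bw)-b_l\quad(1\le l\le n,\ \bw\in\cW)
\]
are positive integers, and put $t_j=MB^{j^2}$. Then
\begin{equation}\label{decomp}
 (t_jw_j)_{1\le j\le n}=\sum_{l=1}^nN_l(\bw)\bv_l+\bv.
\end{equation}

Let $k_0=m+\max_{\bw}\sum_lN_l(\bw)$. Given $\bw$ and $k\ge k_0$, put $k'=k-m-\sum_lN_l(\bw)$. For a sufficiently small rational number $\ep>0$, the point $\bv-k'(\ep,\dots,\ep^n)$ lies in $V_R$, and so equals $\bS(\bz)$ for some $\bz\in\Q_{>0}^m$. Let $\ba$ consist of the entries of $\bz$, together with $k'$ copies of $\ep$ and $N_l(\bw)$ copies of $B^{2l}$ for each $l$. By \eqref{decomp}, this tuple has the required power sums.
\end{proof}

\section{The product equation}

Let $\Sph$ be the unit sphere in $\R^5$, equipped with its invariant probability measure. The set $\Sph(\Q)$ of its rational points is dense. By the four squares theorem, every rational number in $[-1,1]$ is the first coordinate of a point of $\Sph(\Q)$. We write $\be=(1,0,0,0,0)$ and
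\[
 \ell_\theta(\bu)=2+\theta\cdot\bu\quad(\theta,\bu\in\Sph),
\]
so that $1\le\ell_\theta(\bu)\le3$.

The next lemma combines the convexity argument behind Hilbert's identities in Waring's problem \cite{Hil} with the inversion of a kernel operator, an idea found in Reznick's work \cite{Rez}. It is essential for us that the same set $\Theta$ indexes both sides of the identity.

\begin{lemma}\label{identity}
There exist an integer $L\ge2$ and a finite set $\Theta\subset\Sph(\Q)$ containing $\be$ with the following property. For each $\phi\in\Theta$ and $1\le j\le n$, there are positive rational numbers $w_{\phi,j}$ and $w_{\theta,\phi,j}$ $(\theta\in\Theta)$ for which
\begin{equation}\label{id}
 \ell_\phi(\bu)^j=w_{\phi,j}+\sum_{\theta\in\Theta}w_{\theta,\phi,j}\,\ell_\theta(\bu)^{jL}\quad(\bu\in\Sph).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cP_k$ be the space of functions on $\Sph$ given by real polynomials of degree at most $k$, with the supremum norm. The integral $I_k=\int_\Sph\ell_\theta(\bu)^k\,\dr\theta$ does not depend on $\bu$. Define
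\[
 \cT_kf(\bu)=I_k^{-1}\int_\Sph\ell_\theta(\bu)^kf(\theta)\,\dr\theta.
\]
By the Funk--Hecke formula, $\cT_k$ acts as a scalar on each space of spherical harmonics, and hence maps $\cP_n$ to itself. The positive function $\theta\mapsto\ell_\theta(\bu)$ is a strictly decreasing function of the distance from $\theta$ to $\bu$. Consequently $\cT_kf\to f$ uniformly as $k\to\infty$, for every continuous $f$. Since $\cP_n$ has finite dimension, there is an integer $L\ge2$ such that, for all $k\ge L$, the operator $\cT_k$ is invertible on $\cP_n$ and satisfies $\|\cT_k^{-1}-{\rm id}\|<\frac12 3^{-n}$ there.

For any $\phi\in\Sph$ and $1\le j\le n$, the function $\ell_\phi^j-\frac12$ belongs to $\cP_n$ and takes values in $[\frac12,3^n]$. Hence the function $g_{\phi,j}=\cT_{jL}^{-1}(\ell_\phi^j-\frac12)\in\cP_n$ is strictly positive, and
\begin{equation}\label{intid}
 \ell_\phi(\bu)^j=\tfrac12+I_{jL}^{-1}\int_\Sph\ell_\theta(\bu)^{jL}g_{\phi,j}(\theta)\,\dr\theta.
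\end{equation}

Having fixed $L$, we choose $\Theta$. In the dual of $\cP_{nL+n}$, let $\cC$ be the convex cone generated by the evaluations at points of $\Sph(\Q)$. Integration over $\Sph$ is an interior point of $\cC$. Otherwise, a separating hyperplane would provide a non-zero $f\in\cP_{nL+n}$ with $f\ge0$ on $\Sph(\Q)$ and $\int_\Sph f\le0$, which is impossible since $\Sph(\Q)$ is dense. We therefore remain in $\cC$ after subtracting from the integral a small positive multiple of the evaluation at $\be$. Thus there are a finite set $\Theta\subset\Sph(\Q)$ containing $\be$ and real numbers $\omega_\theta>0$ such that
\[
 \int_\Sph f(\theta)\,\dr\theta=\sum_{\theta\in\Theta}\omega_\theta f(\theta)\quad(f\in\cP_{nL+n}).
\]

Applying this to \eqref{intid}, we obtain \eqref{id} with positive real coefficients. Finally, \eqref{id} holds on $\Sph$ if and only if it holds on $\Sph(\Q)$, and the latter condition is a system of rational linear equations in the finitely many coefficients. Its rational solutions are dense in its real solutions, so it has a positive rational solution.
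\end{proof}

We can now vary the product of a tuple while keeping its power sums fixed.

\begin{lemma}\label{gadget}
There exist $k\in\N$, $C\in\Q_{>0}$ and $\bga\in\Q_{>0}^n$ such that, for every rational number $\rho\in[\frac13,1]$, there is a tuple $\bx\in\Q_{>0}^k$ with $\bS(\bx)=\bga$ and $\Pi(\bx)=C\rho$.
\end{lemma}

\begin{proof}
For $\theta,\phi\in\Theta$, put $\psi_\phi=1/\ell_\phi$ and $\psi_{\theta,\phi}=\ell_\theta^L/\ell_\phi$. Dividing \eqref{id} by $\ell_\phi^j$ and summing over $\phi$, we find that
\begin{equation}\label{const}
 \sum_{\phi\in\Theta}w_{\phi,j}\psi_\phi^j+\sum_{\theta,\phi\in\Theta}w_{\theta,\phi,j}\psi_{\theta,\phi}^j=|\Theta|\quad(1\le j\le n).
\end{equation}
Apply Lemma~\ref{blocks} to the set of all the vectors $(w_{\phi,j})_{1\le j\le n}$ and $(w_{\theta,\phi,j})_{1\le j\le n}$. It supplies tuples $\ba_\phi$ and $\ba_{\theta,\phi}$ of positive rational numbers, of any prescribed lengths not less than $k_0$, with
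\[
 S_j(\ba_\phi)=t_jw_{\phi,j}\quad\text{and}\quad S_j(\ba_{\theta,\phi})=t_jw_{\theta,\phi,j}\quad(1\le j\le n).
\]
Put $k_1=k_0(L-1)|\Theta|$. We give each $\ba_{\theta,\phi}$ length $k_0$, each $\ba_\phi$ with $\phi\ne\be$ length $k_1$, and $\ba_\be$ length $k_1+1$.

For $\bu\in\Sph(\Q)$, let $\bx(\bu)$ be the concatenation of all the tuples $\psi_\phi(\bu)\ba_\phi$ and $\psi_{\theta,\phi}(\bu)\ba_{\theta,\phi}$. Its entries are positive and rational, and \eqref{const} shows that $S_j(\bx(\bu))=t_j|\Theta|$ for $1\le j\le n$. Let $C$ be the product of all the entries of all the $\ba_\phi$ and $\ba_{\theta,\phi}$. Since
\[
 \prod_{\theta,\phi\in\Theta}\psi_{\theta,\phi}^{k_0}=\prod_{\phi\in\Theta}\ell_\phi^{k_1}=\prod_{\phi\in\Theta}\psi_\phi^{-k_1},
\]
we have $\Pi(\bx(\bu))=C\psi_\be(\bu)=C/(2+u_1)$. It remains to choose $\bu\in\Sph(\Q)$ with $u_1=\rho^{-1}-2$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{arith}$]
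Appending a variable equal to $1$ merely translates the set $U$, so it suffices to treat $s=m+(m+1)k$, with $k$ as in Lemma~\ref{gadget}. We take
\[
 U=\bigl(\tfrac13C^{m+1},C^{m+1}\bigr)\times\bigl(V+(m+1)\bga\bigr).
\]
Let $(D,\bc)$ be a rational point of $U$. By Lemma~\ref{open}, there is a tuple $\bz\in\Q_{>0}^m$ with $\bS(\bz)=\bc-(m+1)\bga$ and $1\le\Pi(\bz)\le3^m$. The rational number
\[
 \rho=DC^{-m-1}\Pi(\bz)^{-1}
\]
lies between $3^{-m-1}$ and $1$, and can thus be written as $\rho_0\cdots\rho_m$ with rational factors $\rho_i\in[\frac13,1]$. Let $\bx_i$ be the tuple associated with $\rho_i$ by Lemma~\ref{gadget}. The concatenation of $\bz,\bx_0,\dots,\bx_m$ solves \eqref{sys}.
\end{proof}

The $2$-adic obstruction familiar from Arkhipov's work \cite{Ark} shows that the number of variables must grow exponentially. For $x\in\Z_2$, the value of $f(x)=\sum_{l=1}^n(-2)^{l-1}\binom xl$ is congruent modulo $2^n$ to $1$ or $0$, according as $x$ is odd or even. Choose a rational point of $U$ at which every $c_j$ is $2$-adically close to $-1$, and let $\bx$ solve \eqref{sys}. If $a\ge0$ is least with $2^a\bx\in\Z_2^s$, then $\sum_if(2^ax_i)\equiv-f(2^a)\pmod{2^n}$. The number of odd entries of $2^a\bx$ is therefore congruent to $-1$ modulo $2^n$ if $a=0$, and is a positive multiple of $2^n$ if $a>0$. In either case $s\ge2^n-1$.

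\section{The multidegrees}

Clearing denominators in Theorem~\ref{arith} produces multidegrees, but the term $n+r+1$ in \eqref{sigma} does not scale. We cancel it with one further block of variables.

\begin{theorem}\label{realise}
There exist $r=r(n)$ and a non-empty open set $\Omega\subset\R_{>0}^{n+1}$ with the following property. Let $(D_\nu,\bta_\nu)$ $(1\le\nu\le N)$ be rational points of $\Omega$. Then there is a natural number $\lambda_0$ such that, for each positive multiple $\lambda$ of $\lambda_0$, there are a natural number $\Lambda$ and smooth $n$-dimensional complete intersections $X_\nu\subset\PP^{n+r}$ satisfying
\[
 d(X_\nu)=\Lambda D_\nu\quad\text{and}\quad\sigma_j(X_\nu)=\lambda^j\tau_{\nu,j}\quad(1\le j\le n,\ 1\le\nu\le N).
\]
Moreover, each $d(X_\nu)$ is divisible by $\lambda/\lambda_0$.
\end{theorem}

\begin{proof}
Fix $s$ and $U$ as in Theorem~\ref{arith}, with $A\mid n+s+1$, and put $r=s+m$. Then $A$ divides both $m$ and $n+r+1$. Fix a rational point $\bb\in\cK$, and let $\Omega=U+(0,\bb)$.

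By Theorem~\ref{arith}, there are tuples $\bx_\nu\in\Q_{>0}^s$ with $\Pi(\bx_\nu)=D_\nu$ and $\bS(\bx_\nu)=\bta_\nu-\bb$. Choose $\lambda_0$ so that $\lambda_0\bb\in A\Z^n$ and all entries of the $\lambda_0\bx_\nu$ are integers exceeding $1$. For a positive multiple $\lambda$ of $\lambda_0$, put
\[
 P_0=m,\qquad P_j=\lambda^jb_j+n+r+1\quad(1\le j\le n),
\]
and
\[
 Z_l=\sum_{j=0}^l\binom lj(-2)^{l-j}P_j\quad(0\le l\le n).
\]
All the $Z_l$ are multiples of $A$, and $\lambda^{-l}Z_l\to b_l$ as $\lambda\to\infty$ for $1\le l\le n$. After replacing $\lambda_0$ by a large multiple, we may therefore apply Lemma~\ref{kamke} to find $\by\in\Z_{\ge0}^m$ with $S_l(\by)=Z_l$ for $1\le l\le n$. Put $z_i=y_i+2$. Since $Z_0=m$, binomial inversion gives
\[
 S_j(\bz)=\sum_{l=0}^j\binom jl2^{j-l}Z_l=P_j\quad(1\le j\le n).
\]

Let $X_\nu$ be a smooth complete intersection of multidegree $(\lambda\bx_\nu,\bz)$. Then
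\[
 \sigma_j(X_\nu)=\lambda^j(\tau_{\nu,j}-b_j)+P_j-(n+r+1)=\lambda^j\tau_{\nu,j},
\]
and $d(X_\nu)=\Lambda D_\nu$ with $\Lambda=\lambda^s\Pi(\bz)$. The final assertion holds because $\lambda/\lambda_0$ divides every entry of $\lambda\bx_\nu$.
\end{proof}

\section{Auxiliary results on characteristic numbers}

Let $H$ be the hyperplane class of $X$, and abbreviate $d=d(X)$ and $\bsi=(\sigma_1(X),\dots,\sigma_n(X))$. By the Lefschetz theorem, the inclusion of $X$ in $\PP^{n+r}$ is $n$-connected. We have $H^n[X]=d$ and
\[
 c(X)=(1+H)^{n+r+1}\prod_{i=1}^r(1+d_iH)^{-1}.
\]
Thus the $j$-th power sum of the Chern roots is $-\sigma_jH^j$, and the canonical class is $\sigma_1H$. Give $\sigma_j$ weight $j$. By Newton's identities, the linear combinations of Chern numbers are exactly the expressions $d\,f(\bsi)$ with $f$ homogeneous of weight $n$. The linear combinations of Pontryagin numbers are those in which $f$ involves only the $\sigma_j$ with $j$ even.

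Write $\chi^p(X)=\sum_q(-1)^qh^{p,q}(X)$ and $\chi_y(X)=\sum_p\chi^p(X)y^p$. The Lefschetz theorem also gives
\begin{equation}\label{hodge}
 \chi^p(X)=\begin{cases}(-1)^{n-p}h^{p,n-p}(X)+(-1)^p&\text{if }2p\ne n,\\ (-1)^ph^{p,p}(X)&\text{if }2p=n.\end{cases}
\end{equation}
The characteristic power series of the $\chi_y$-genus is
\[
 Q_y(z)=\frac{(1-y)z}2+\frac{(1+y)z}2\coth\frac{(1+y)z}2.
\]
Define polynomials $a_j(y)$ and $G_k(\bsi;y)$ by
\[
 \log Q_y(z)=\sum_{j\ge1}a_j(y)z^j\quad\text{and}\quad\sum_{k\ge0}G_k(\bsi;y)z^k=\exp\Bigl(-\sum_{j=1}^na_j(y)\sigma_jz^j\Bigr).
\]
The Hirzebruch--Riemann--Roch theorem \cite{HirBook} then yields
\begin{equation}\label{hrr}
 \chi_y(X)=d\,G_n(\bsi;y).
\end{equation}
At $y=-1$ and $y=1$ the left hand side equals $e(X)$ and $\sign(X)$ respectively, and one has $Q_{-1}(z)=1+z$ and $Q_1(z)=z\coth z$. We put $E(\bsi)=G_n(\bsi;-1)$, so that $e(X)=d\,E(\bsi)$.

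For the rest of this section we suppose that $n\ge3$. We use the following theorem of Kreck and Traving \cite[Theorem A]{Kreck} (see also \cite[Section 1.2]{CN}). The hypothesis on the $\sigma_j$ says that the Pontryagin classes agree as multiples of powers of $H$.

\begin{lemma}[Kreck--Traving]\label{kt}
Suppose that two smooth complete intersections of dimension $n\ge3$ have the same total degree $d$, the same Euler number, and the same $\sigma_j$ for all even $j\le n$. Suppose also that each prime $p$ with $p(p-1)\le n+1$ divides $d$ with multiplicity at least $1+(2n+1)/(2p-2)$. Then they are diffeomorphic.
\end{lemma}

We introduce coordinates adapted to this result, now treating $\bsi$ as a real variable. Let $q\ge3$ be the largest odd integer not exceeding $n$. Since $a_j(-1)=(-1)^{j-1}/j$, the only term of $E(\bsi)$ involving $\sigma_q$ is
\begin{equation}\label{lead}
 -\sigma_n/n\quad(n\text{ odd}),\qquad\sigma_1\sigma_{n-1}/(n-1)\quad(n\text{ even}).
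\end{equation}
On the half-space $\sigma_1>0$ we may therefore use the coordinates
\[
 \bal=(\sigma_1,\sigma_3,\dots,\sigma_{q-2})\quad\text{and}\quad\bbe=(\sigma_2,\sigma_4,\dots,\sigma_{2\lfloor n/2\rfloor},E(\bsi)).
\]
The inverse map $\bsi(\bal,\bbe)$ is given by polynomials in $\bal$, $\bbe$ and $1/\sigma_1$ with rational coefficients. Choose a rational number $D$ and non-empty open boxes $\cA$ and $\cB$, with $\sigma_1>0$ on $\cA$, such that $(D,\bsi(\bal,\bbe))\in\Omega$ throughout $\cA\times\cB$.

\begin{lemma}\label{family}
Let $\bbe\in\cB$ and $\bal_1,\dots,\bal_N\in\cA$ be rational points. There are arbitrarily large numbers $T$ for which $\PP^{n+r}$ contains pairwise diffeomorphic complete intersections $X_1,\dots,X_N$, with ample canonical bundles, such that
\[
 d(X_\nu)\,f(\bsi(X_\nu))=Tf(\bsi(\bal_\nu,\bbe))\quad(1\le\nu\le N)
\]
for every homogeneous polynomial $f$ of weight $n$.
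\end{lemma}

\begin{proof}
Apply Theorem~\ref{realise} to the points $(D,\bsi(\bal_\nu,\bbe))$. The displayed formula holds with $T=\Lambda\lambda^nD$, and $\sigma_1(X_\nu)>0$. The $X_\nu$ have the same total degree and the same $\sigma_j$ for even $j$. Taking $f=E$ shows that they have the same Euler number. Lemma~\ref{kt} therefore applies whenever $\lambda/\lambda_0$ is sufficiently divisible.
\end{proof}

It remains to see how the Hodge numbers move with $\bal$. Let $W$ be the space of real polynomials $f(y)=f_0+\dots+f_ny^n$ with $f_{n-p}=(-1)^nf_p$ for all $p$, and put
\[
 W_1=\{f\in W:f(1)=0\},\qquad W_0=\{f\in W:f(1)=f(-1)=0\}.
\]
Then $W_1=W$ when $n$ is odd, and $\dim W_1=(q+1)/2$ in all cases. The identity $Q_{1/y}(-yz)=Q_y(z)$ shows that the polynomial $G(\bsi)=G_n(\bsi;\,\cdot\,)$ lies in $W$ for every $\bsi$.

\begin{lemma}\label{deriv}
After shrinking the boxes $\cA$ and $\cB$, the following hold throughout $\cA\times\cB$.
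\begin{enumerate}[(i)]
\item The partial derivatives of $G(\bsi(\bal,\bbe))$ with respect to $\bal$ span $W_0$.
\item The map $(T,\bal,\bbe)\mapsto TG(\bsi(\bal,\bbe))$ is a submersion into $W$ at $T=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Q_1(z)$ is even, we have $a_j(1)=0$ for odd $j$. The second term of $Q_y(z)$ is even in $z$ for every $y$. On differentiating $\log Q_y(z)$ at $y=1$ and taking odd parts, we thus obtain
\[
 \sum_{j\text{ odd}}a_j'(1)z^j=-\frac{z}{2Q_1(z)}=-\tfrac12\tanh z.
\]
All Taylor coefficients of $\tanh z$ of odd degree are non-zero. Hence $a_j(y)$ has a simple zero at $y=1$ whenever $j$ is odd.

Now consider the $(q+1)/2$ polynomials
\begin{equation}\label{partials}
 \frac{\partial G}{\partial\sigma_j}=-a_j(y)G_{n-j}(\bsi;y)\quad(j=1,3,\dots,q),
\end{equation}
all of which lie in $W_1$. At $\bsi=(1,0,\dots,0)$ one has $G_k(\bsi;y)=(y-1)^k/(2^kk!)$. At this point, therefore, the polynomial \eqref{partials} vanishes at $y=1$ to order exactly $n-j+1$. These orders are distinct, so the polynomials \eqref{partials} form a basis of $W_1$ there, and hence for all $\bsi$ outside a proper algebraic set. When $n$ is even, the polynomial $G_n(\bsi;1)$ is non-zero, because $a_2(1)=\frac13$ and so the monomial $\sigma_2^{n/2}$ occurs in it. We shrink the boxes so that \eqref{partials} is always a basis of $W_1$, and so that $G_n(\bsi;1)\ne0$ if $n$ is even.

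The differential of $G$ now maps the space spanned by the odd coordinate directions isomorphically onto $W_1$. Since $E(\bsi)=G_n(\bsi;-1)$, the preimage of $W_0$ is the subspace on which the differential of $E$ vanishes. This subspace is spanned by the derivatives of $\bsi(\bal,\bbe)$ with respect to $\bal$, which proves (i). The image of the differential in (ii) contains $W_1$ and $G(\bsi)$, and these together span $W$.
\end{proof}

\section{Proof of the geometric results}

\begin{proof}[Proof of Theorem~$\ref{mainthm}$]
We first determine which coefficients $f_p$ vanish identically on $W_0$. The $f_p$ with $0\le p\le n/2$ are coordinates on $W$, and $W_0$ is defined by
\[
 \sum_{p\text{ even}}f_p=\sum_{p\text{ odd}}f_p=0.
\]
When $n$ is odd, these conditions reduce to the single equation $\sum_{p<n/2}(-1)^pf_p=0$, which involves at least two coordinates. When $n$ is even, they give one equation involving precisely the coordinates of even index, and another involving precisely those of odd index. A coordinate vanishes on $W_0$ only if it is alone in its equation, and this happens only for $n=4$ and $p=1$. Thus, apart from the exceptions listed in the theorem, no $f_p$ vanishes identically on $W_0$.

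Fix a rational point $\bbe\in\cB$. By Lemma~\ref{deriv}(i), for each non-exceptional $p$ the coefficient of $y^p$ in $G(\bsi(\bal,\bbe))$ is a non-constant rational function of $\bal\in\cA$. So is $\sigma_1$. The level sets of these finitely many functions are nowhere dense. We may therefore choose rational points $\bal_1,\dots,\bal_N\in\cA$ successively, so that each of the functions takes $N$ distinct values at them.

Let $X_1,\dots,X_N$ be the diffeomorphic varieties given by Lemma~\ref{family}. We have $c_1^n(X_\nu)=T(-\sigma_1(\bal_\nu,\bbe))^n$, and these numbers are distinct because $\sigma_1>0$ on $\cA$. By \eqref{hrr} we have $\chi_y(X_\nu)=TG(\bsi(\bal_\nu,\bbe))$, and the assertion about the Hodge numbers follows from \eqref{hodge}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{invthm}$]
For $n\ge3$ the class $H$ generates $H^2(X;\Z)$, so a diffeomorphism preserves it up to sign. When $n$ is even, the diffeomorphism consequently preserves $H^n$, and hence the orientation. The Euler number, the signature and the Pontryagin numbers are therefore invariant.

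Conversely, let $F$ be a polynomial in the Hodge and Chern numbers which takes equal values on diffeomorphic complete intersections in $\PP^{n+r(n)}$. By \eqref{hodge} and \eqref{hrr}, on all $n$-dimensional complete intersections we may write
\begin{equation}\label{expand}
 F(X)=\sum_kd(X)^kF_k(\bsi(X)),
\end{equation}
where $F_k$ is a linear combination of products of $k$ monomials of weight $n$. For rational points $\bal_1,\bal_2\in\cA$ and $\bbe\in\cB$, Lemma~\ref{family} shows that
\[
 \sum_kT^k\bigl(F_k(\bsi(\bal_1,\bbe))-F_k(\bsi(\bal_2,\bbe))\bigr)=0
\]
for arbitrarily large $T$. Each coefficient thus vanishes, and by the density of the rational points, $F_k(\bsi(\bal,\bbe))$ is independent of $\bal$. As it is a polynomial in $\bal$, $\bbe$ and $1/\sigma_1$, it is a polynomial in $\bbe$ alone.

To prove (A), suppose that $F_k\ne0$, and write $F_k=g_0+g_1E+\dots+g_lE^l$, where the $g_i$ are polynomials in $\sigma_2,\sigma_4,\dots$ and $g_l\ne0$. Let $\mu$ denote $\sigma_n$ or $\sigma_1\sigma_{n-1}$, according as $n$ is odd or even. This is the only monomial of weight $n$ involving $\sigma_q$. By \eqref{lead}, the part of $F_k$ of highest degree in $\sigma_q$ is a non-zero constant multiple of $\mu^lg_l$. Hence, for each monomial $\mu'$ occurring in $g_l$, the monomial $\mu^l\mu'$ is a product of $k$ monomials of weight $n$. Exactly $l$ of these factors equal $\mu$, so $\mu'$ is a product of $k-l$ monomials of weight $n$ in $\sigma_2,\sigma_4,\dots$. It follows that $d^kg_lE^l$ is a polynomial in the Euler number and the Pontryagin numbers. It also follows that $F_k-g_lE^l$ is again a linear combination of products of $k$ monomials of weight $n$. Induction on $l$ completes the proof of (A).

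In case (B), the relations \eqref{hodge} allow us to write $F(X)=\Phi(\chi_y(X))$ for a polynomial function $\Phi$ on $W$. If $\Phi_k$ is its homogeneous part of degree $k$, then we may take $F_k=\Phi_k\circ G$ in \eqref{expand}. Let $w\in W_0$. Since $F_k$ is independent of $\bal$, Lemma~\ref{deriv}(i) shows that the directional derivative $\partial_w\Phi_k$ vanishes at $G(\bsi(\bal,\bbe))$ throughout $\cA\times\cB$. By homogeneity it vanishes at all scalar multiples of these points, and by Lemma~\ref{deriv}(ii) it thus vanishes on a non-empty open subset of $W$. Hence $\partial_w\Phi=0$ identically for every $w\in W_0$. This means that $\Phi(f)$ is a polynomial in $f(-1)$ and $f(1)$, and so $F(X)$ is a polynomial in $e(X)$ and $\sign(X)$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{sasaki}$]
Take $X_1,\dots,X_N$ as in Theorem~\ref{mainthm}, and let $M_\nu$ be the circle bundle over $X_\nu$ with Euler class $H$. The diffeomorphisms between the $X_\nu$ preserve $H$ up to sign, so the $M_\nu$ are pairwise diffeomorphic. The manifold $M_\nu$ is diffeomorphic to the preimage of $X_\nu$ under the Hopf fibration. The inclusion of this preimage in $S^{2(n+r)+1}$ is $n$-connected, and so $M_\nu$ is $(n-1)$-connected. The Boothby--Wang construction gives a Sasaki structure on $M_\nu$ whose basic Hodge numbers are the Hodge numbers of $X_\nu$, and which is negative because the canonical bundle is ample (see \cite[Section 2]{KP}).
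\end{proof}

\begin{proof}[Proof of Theorem~$\ref{surfthm}$]
For $n=2$, the formula \eqref{hrr} gives
\[
 e(X)=\tfrac12d(\sigma_1^2+\sigma_2)\quad\text{and}\quad\sign(X)=-\tfrac13d\sigma_2.
\]
Fix a rational point $(D,\tau_1,\tau_2)\in\Omega$. Choose distinct positive rational numbers $\rho_1,\dots,\rho_N$ so close to $1$ that the points $(\rho_\nu^{-2}D,\rho_\nu\tau_1,\rho_\nu^2\tau_2)$ lie in $\Omega$. Apply Theorem~\ref{realise} to these points, taking $\lambda$ so that all the integers $\lambda\rho_\nu\tau_1$ are even. The resulting surfaces $X_\nu$ are simply connected, and they have the same Euler number and the same negative signature.

The canonical class of $X_\nu$ is $\lambda\rho_\nu\tau_1H$, so the intersection form is even. It is indefinite, since $H^2>0$ and the signature is negative. Indefinite even unimodular forms are determined by their rank and signature. By Freedman's theorem \cite{Free}, closed simply connected smooth $4$-manifolds with isomorphic intersection forms are homeomorphic. The $X_\nu$ are therefore pairwise homeomorphic.

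A diffeomorphism between two of the $X_\nu$ would preserve orientation, because their common signature is non-zero. These surfaces are minimal and of general type, and an orientation-preserving diffeomorphism between such surfaces preserves the canonical class up to sign \cite{FM}. But $H$ is primitive, since $H_2(X_\nu;\Z)\to H_2(\PP^{2+r};\Z)$ is surjective. The canonical class of $X_\nu$ thus has divisibility exactly $\lambda\rho_\nu\tau_1$. These numbers are distinct, so no two of the $X_\nu$ are diffeomorphic.
\end{proof}

\end{document}
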